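\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amscd}

\newtheorem{thmX}{Theorem}
\renewcommand{\thethmX}{\Alph{thmX}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{constr}[thm]{Construction}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\CH}{\operatorname{CH}}
\newcommand{\CHh}{\widehat{\operatorname{CH}}}
\newcommand{\Gh}{\widehat{\Gamma}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\Db}{\overline{\mathbf{D}}}
\newcommand{\Biv}{\mathrm{B}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\mov}{\mathrm{mov}}
\newcommand{\fix}{\mathrm{fix}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ex}{\mathrm{Ex}}
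\newcommand{\GL}{\mathrm{GL}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vb}[1]{\langle #1\rangle}

\title{Virtual localization for Artin stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T$ be a split torus acting on a quasi-smooth derived stack $X$ over a field, with homotopy fixed point stack $\eps : X^{hT}\to X$.
Aranha, Khan, Latyntsev, Park and Ravi proved the formula $[X]^\vir=\eps_*([X^{hT}]^\vir\cap e_T(N^\vir)^{-1})$, and described the inverse of $\eps_*$, when $X$ is Deligne--Mumford.
We prove both statements for all Artin stacks with affine stabilizers.
In this generality $\eps$ need not be proper or injective, and the formula holds in a completion of the localized Chow group.
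No completion is needed when the stabilizers are finite, and for quotient stacks the completion loses no information.
An example shows that, in general, fixed points do not detect the uncompleted group.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setlength{\parindent}{0em}
\parskip 0.6em

\section*{Introduction}

\subsection{Localization for Deligne--Mumford stacks}

Let $T$ be a nontrivial split torus over a field $k$, acting on a derived stack $X$.\footnote{In the introduction, stacks are $1$-Artin, quasi-separated and locally almost of finite type over $k$. Chow groups have rational coefficients.}
The homotopy fixed point stack $\eps : X^{hT}\to X$ classifies sections of $[X/T]\to BT$.
If $X$ is quasi-smooth, so is $X^{hT}$, and we write $N^\vir=(\eps^*\TT_X)^\mov$ for the moving part of the tangent complex.
Put $S=\CH^*(BT)$, and let $(-)_\loc$ denote localization at the multiplicative set $\Sigma\subset S$ generated by the nontrivial characters.
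To \emph{reparametrize} the action is to precompose it with $t\mapsto t^n$; this does not change $\CH^T_*(X)_\loc$.

The following theorem removes all resolution hypotheses from the formula of Graber and Pandharipande \cite{GP}.

\begin{thm}[{\cite[Thm.~D]{virloc}}]\label{thm:dm}
Let $X$ be a quasi-smooth Deligne--Mumford stack of finite type with separated diagonal.
After reparametrization, $\eps_*:\CH^T_*(X^{hT})_\loc\to\CH^T_*(X)_\loc$ is invertible with inverse $\eps^!_T(-)\cap e_T(N^\vir)^{-1}$, and
$[X]^\vir=\eps_*([X^{hT}]^\vir\cap e_T(N^\vir)^{-1})$.
\end{thm}

Moduli of semistable sheaves, Higgs bundles and quiver representations are usually Artin stacks, and for such stacks the statement cannot be taken over literally.

\begin{exam}\label{ex:plane}
Let $X=[\A^2/\Gm]$ be the quotient by scaling, and let $T=\Gm$ act with weights $(0,1)$.
Then $\CH^T_*(X)_\loc=\Q[x,t^{\pm1}]$.
The stack $X^{hT}$ has one component for each integer.
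Two of them are the coordinate axes modulo $\Gm$, and the others are copies of $[0/\Gm]$.
Each has localized Chow group $\Q[x,t^{\pm1}]$, and push-forward is multiplication by its Euler class, which is $x$, $x+t$ or $x(x+t)$.
None of these is a unit, so no union of components gives an isomorphism.
Reparametrization does not help.
\end{exam}

For non-abelian stabilizers even the push-forward is missing.
If $T$ acts trivially on $BG$, with $G$ reductive, the components of $\eps$ are maps $BL\to BG$ for Levi subgroups $L$, and these are not proper when $\dim L<\dim G$.

\subsection{Localization for Artin stacks}

The Chow complex of an Artin stack is a homotopy limit over smooth charts.
We invert $\Sigma$ \emph{before} passing to the limit.
That is, we let $\CHh^T_*(X)_\loc$ be the zeroth homology of the limit of the localized equivariant Chow complexes of $U$, where $U\to X$ runs over the smooth equivariant morphisms from algebraic spaces of finite type (Definition~\ref{defn:hat}).
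There is a canonical map
\[
\kappa:\CH^T_*(X)_\loc\to\CHh^T_*(X)_\loc .
\]
In Example~\ref{ex:plane} the target is the product of the graded completions of $\Q[x,t^{\pm1}]$ along the lines $x=\lambda t$, $\lambda\in\Z$.

On the side of the fixed points, we write $\CH_*(Z)\hot S_\loc$ for the completion of $\CH_*(Z)\otimes S_\loc$ which allows infinite sums of cycles whose dimensions tend to $-\infty$ (Proposition~\ref{prop:product}).

\begin{thmX}\label{thm:A}
Let $X$ be a derived Artin stack with affine stabilizers and an action of $T$.
\begin{enumerate}
\item[(i)] There is a canonical isomorphism, depending only on $X_\cl$ with its action,
\[
\eps_*:\CH_*(X^{hT})\hot S_\loc\to\CHh^T_*(X)_\loc .
\]
\item[(ii)] If $X$ is quasi-smooth, then
\[
(\eps_*)^{-1}=\eps^!_T(-)\cap e_T(N^\vir)^{-1},
\]
and in $\CHh^T_*(X)_\loc$ we have
\[
[X]^\vir=\eps_*\big([X^{hT}]^\vir\cap e_T(N^\vir)^{-1}\big).
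\]
\end{enumerate}
\end{thmX}

The stack $X$ need not be quasi-compact, its stabilizers need not be reductive, and $k$ is arbitrary.
The theorem has content even for the trivial action of $\Gm$, where $X^{hT}$ is the stack of graded points of $X$.

The Gysin map $\eps^!_T$ is defined by specialization to the normal bundle, as in \cite{virloc}.
The complex $N^\vir$ now has amplitude $[-1,1]$.
If its weight spaces are $N_\chi$, of ranks $r_\chi$, then on every quasi-compact open of $X^{hT}$ the Euler class acts as the series
\begin{equation}\label{eq:series}
\prod_{\chi}\ \sum_{j\ge0}c_j(N_\chi)\,\chi^{r_\chi-j}.
\end{equation}

The map $\eps_*$ is compatible with the usual operations.

\begin{thmX}\label{thm:B}
Let $g:X\to Y$ be an equivariant morphism of derived Artin stacks with affine stabilizers, and let $g^\circ:X^{hT}\to Y^{hT}$ be the induced morphism.
\begin{enumerate}
\item[(i)] If $g$ is quasi-smooth, then so is $g^\circ$, and
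\[
g^!\eps_{Y*}(a)=\eps_{X*}\big(g^{\circ!}(a)\cap e_T((\eps_X^*\TT_g)^\mov)^{-1}\big).
\]
\item[(ii)] If $g$ is proper and representable, then so is $g^\circ$, and $g_*\eps_{X*}=\eps_{Y*}g^\circ_*$.
\end{enumerate}
\end{thmX}

Applied to a smooth chart, (i) expresses $\eps_*$ through the ordinary push-forward from the fixed locus of the chart.
Together with Theorem~\ref{thm:A}, (ii) computes $g_*[X]^\vir$ on the fixed loci.

\subsection{The uncompleted groups}

One would like the fixed point formula to determine $[X]^\vir$ in $\CH^T_*(X)_\loc$ itself.
It does so whenever $\kappa$ is injective.
This holds in the two cases most common in moduli theory, but not in general.

\begin{thmX}\label{thm:C}
Let $X$ be of finite type with affine stabilizers.
\begin{enumerate}
\item[(i)] Suppose that $X$ has finite stabilizers and separated diagonal.
After any sufficiently divisible reparametrization, $\eps$ is finite and radicial, $\kappa$ is bijective, and Theorem~\ref{thm:A} holds for the uncompleted groups, with $\eps_*$ the proper push-forward.
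\item[(ii)] Suppose that $X_\cl=[Y/G]$, where $Y$ is an algebraic space with commuting actions of $T$ and of a linear algebraic group $G$.
After any sufficiently divisible reparametrization, $\kappa$ is injective.
\item[(iii)] There is a quasi-smooth $X$ with an action of $\Gm$ such that $\kappa$ is not injective for any reparametrization.
One can take for $X$ a $\Gm$-gerbe over a complex normal crossing surface.
\end{enumerate}
\end{thmX}

Part (i) contains Theorem~\ref{thm:dm}.
It also covers stacks with non-reduced finite stabilizers, such as stacks of stable maps in positive characteristic.
For stabilizers of this kind $\eps$ need not be a closed immersion \cite[Ex.~A.25]{virloc}.

\subsection{Relation with earlier work}

The hypotheses of \cite{GP} were weakened by Chang, Kiem and Li \cite{CKL} and removed in \cite{virloc}.
Khan and Ravi \cite{KR} lifted the result to categories of sheaves.
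The most general formulas in \cite{virloc} and \cite{KR} require the fixed points to lie in a closed substack with trivial action and finite stabilizers.
Concentration on a closed substack containing the fixed points is known for Artin stacks \cite{conc,KR}, but without a formula for the inverse in general.
Latyntsev \cite{Lat} has a relative formula for Artin stacks that are representable over a base stack.
Halpern-Leistner \cite{HL} has a non-abelian virtual localization formula in K-theory, for stacks with a $\Theta$-stratification.

Several ideas below come from elsewhere.
Completion along a conjugacy class appears in the non-abelian localization theorem of Edidin and Graham for quotient stacks \cite{EG}.
Our quotient categories are modelled on Smith theory \cite{Tre} and on \cite{KR}.
The induction over diagonals that defines $\eps_*$ is adapted from Hopkins and Lurie \cite{HoL}.
Series like \eqref{eq:series} are used in \cite{Joy,Lat}.
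The proof of Theorem~\ref{thm:C}(ii) follows the pattern of Chang and Skjelbred \cite{CS}.

Our route to the formula differs from that of \cite{virloc}.
Homotopy fixed points commute with deformation to the normal bundle.
The virtual formula for $X$ therefore reduces to the non-virtual formula for the smooth morphism $\Tot(\TT_X[1])\to X$.
The source of this morphism is a $2$-stack, so we construct $\eps_*$ for $2$-stacks as well.

\subsection{Outline}

Section~\ref{sec:hat} defines the completed groups and Section~\ref{sec:push} constructs $\eps_*$.
Euler classes and Gysin maps are treated in Sections~\ref{sec:eul} and~\ref{sec:gys}.
Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Section~\ref{sec:main}, and Theorem~\ref{thm:C} in Section~\ref{sec:comp}.
Appendix~\ref{sec:charts} provides the equivariant charts that we need.

\subsection{Conventions and notation}

\subsubsection*{Stacks}
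From now on, stacks are derived higher Artin stacks, locally almost of finite type over $k$, whose iterated diagonals are quasi-compact.
\emph{Algebraic} means $1$-Artin, and a \emph{space} is a classical algebraic space of finite type.
In Sections~\ref{sec:hat}--\ref{sec:eul} and~\ref{sec:comp} all stacks, fibre products and fixed point stacks are replaced by their classical truncations.
Amplitude means Tor-amplitude in cohomological degrees, and $\Tot(E)$ is the stack of sections of a perfect complex $E$.
Ranks and degrees may be locally constant functions.

\subsubsection*{Sheaves}
We use rational motivic sheaves $\D(-)$ with the six operations of \cite[App.~A]{Kha}.
They depend only on the classical truncation.
Put $\D_T(X)=\D([X/T])$, with global sections $\Gamma_T(X;-)$, and put $\vb n=(n)[2n]$.
Let $\omega_X$ be the $!$-pull-back of $\un$ along $[X/T]\to BT$, so that $\CH^T_n(X)=H_0\Gamma_T(X;\omega_X\vb{-n})$.
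We define $\Gamma_T(X;F)_\loc$ as the colimit of
\[
\Gamma_T(X;F)\to\Gamma_T(X;F\vb1)\to\Gamma_T(X;F\vb2)\to\cdots
\]
along a sequence of nontrivial characters in which each one occurs infinitely often.

For a morphism $g$, and for its base change $g'$ along a morphism $h$, there are standard maps
\[
\mu_g:g^!\un\otimes g^*F\to g^!F,\qquad \Ex:h'^*g^!\to g'^!h^* .
\]
They are compatible with composition and with each other.
The first is invertible if $g$ is smooth, and the second if $g$ or $h$ is smooth.
For a closed immersion $i$, the canonical map $c_i:i^!\to i^*$ is $\Ex$ for the classical self-intersection square, and $c_i\circ\mu_i=c_i\otimes\id$.
A \emph{bivariant class} for $g$ is a morphism $\un(a)[b]\to g^!\un$, see \cite{DJK,Kha}; we usually suppress $a$ and $b$.
A quasi-smooth morphism $g$ has a fundamental class $[g]$.

\section{Completed Chow groups}\label{sec:hat}

In this section we define the source and target of $\eps_*$, and express both in terms of sheaves on $X^{hT}$.

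\subsection{Negligible sheaves}

Call $F\in\D_T(X)$ \emph{torsion} if $s:F\to F\vb{\deg s}$ is zero for some $s\in\Sigma$.
Torsion objects form a thick tensor ideal.
They are preserved by $g^*,g_*,g_!,g^!$ and killed by $\Gamma_T(X;-)_\loc$.

By \cite[Cor.~C]{KR}, the unit object is torsion on any space without fixed points.
The localization triangles then give the following.

\begin{thm}[Khan--Ravi]\label{thm:KR}
Let $U$ be a space with $T$-action and $i:U'\to U$ an invariant closed subspace containing $U^T$.
For every $F\in\D_T(U)$, the maps $i_*i^!F\to F\to i_*i^*F$ and $c_i:i^!F\to i^*F$ have torsion cones.
\end{thm}

\begin{lem}\label{lem:desc}
Let $q:V'\to V$ be a smooth surjection of spaces with trivial action, and let $G\in\D_T(V)$.
\begin{enumerate}
\item[(i)] If $q^*G$ is torsion, then so is $G$.
\item[(ii)] $\Gamma_T(-;G)_\loc$ satisfies \v{C}ech descent along $q$.
\end{enumerate}
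\end{lem}

\begin{proof}
Stratify $V$ by finitely many subspaces $\iota:V_a\to V$, each having a finite \'etale cover $W\to V_a$ that lifts to a morphism $r:W\to V'$.
Then $G$ is a finite extension of the objects $\iota_*\iota^!G$.
As the coefficients are rational, $\iota_*\iota^!G$ is a retract of $q_*r_*r^!q^!G$.
This gives (i), since $q^!$ is a twist of $q^*$.
It also reduces (ii) to the case $G=q_*G'$.
There smooth base change identifies the \v{C}ech complex with that of the split cover $V'\times_VV'\to V'$.
\end{proof}

\begin{defn}
Let $Z$ be a stack with trivial action.
An object $G\in\D_T(Z)$ is \emph{negligible} if $v^*G$ is torsion for every $v:V\to Z$ with $V$ a space.
We write $\Db(Z)$ for the Verdier quotient of the homotopy category of $\D_T(Z)$ by the negligible objects, and put
\[
\Gh(Z;G)=\varprojlim_{v:V\to Z}\Gamma_T(V;v^*G)_\loc .
\]
\end{defn}

By Lemma~\ref{lem:desc}(i), negligibility can be tested on a smooth cover, and hence so can invertibility of a morphism in $\Db(Z)$.
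The functors $\otimes$, $g^*$ and $g^!$ pass to the categories $\Db$.
By smooth base change, so does $g_*$ when $g$ is representable and of finite type.

The homology groups of $\Gh(Z;-)$ are functors on $\Db(Z)$, and they have pull-backs in $Z$.
By Lemma~\ref{lem:desc}(ii), $V\mapsto\Gamma_T(V;v^*G)_\loc$ is a sheaf for the smooth topology.
The limit may therefore be restricted to smooth $v$.

\subsection{Trivial actions}

We define $\CH_*(Z)\hot S_\loc$ to be the graded group which is $H_0\Gh(Z;\omega_Z\vb{-n})$ in degree $n$.
Let $S_{\loc,j}$ be the degree $j$ part of $S_\loc$.

\begin{prop}\label{prop:product}
We have $H_0\Gh(Z;\omega_Z\vb{-n})=\prod_{j\in\Z}\CH_{n+j}(Z;S_{\loc,j})$.
\end{prop}

\begin{proof}
Let $v:V\to Z$ be smooth and put $C_j=\Gamma(V;v^*\omega_Z\vb{-n-j})$.
This is a cycle complex of $V$.
It vanishes for $j\gg0$, and its connectivity tends to infinity as $j\to-\infty$.
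The first fact and the projective bundle formula give $\Gamma_T(V;v^*\omega_Z\vb{-n})_\loc=\bigoplus_jC_j\otimes S_{\loc,j}$.
Both facts together show that this sum is also a product.
Now take the limit over $V$.
\end{proof}

The factors are Chow groups with coefficients in a vector space.
If $Z$ is algebraic of finite type with affine stabilizers, they equal $\CH_{n+j}(Z)\otimes S_{\loc,j}$.
To see this, stratify $Z$ by quotient stacks \cite{Kre} and approximate these by spaces.

\subsection{General actions}

\begin{defn}\label{defn:hat}
Let $X$ be algebraic with $T$-action and let $F\in\D_T(X)$.
Put
\[
\Gh_T(X;F)=\varprojlim_{p:U\to X}\Gamma_T(U;p^*F)_\loc,
\]
where $U$ runs over the spaces with $T$-action and $p$ is smooth and equivariant.
We set $\CHh^T_n(X)_\loc=H_0\Gh_T(X;\omega_X\vb{-n})$.
\end{defn}

\begin{prop}\label{prop:sieve}
If $X$ has affine stabilizers, then $\Gh_T(X;F)\simeq\Gh(X^{hT};\eps^*F)$.
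\end{prop}

\begin{proof}
Let $P$ be the sheaf $V\mapsto\Gamma_T(V;\eps^*F)_\loc$ on spaces over $X^{hT}$.
By Theorem~\ref{thm:KR}, restriction identifies $\Gamma_T(U;p^*F)_\loc$ with $P(U^T)$.
So $\Gh_T(X;F)$ is the value of $P$ on the presheaf $R=\varinjlim_UU^T$.

Now $R(V)$ is the classifying space of the category whose objects consist of $U$ and a morphism $V\to U^T$ over $X^{hT}$.
This category has binary products, because $(U\times_XU')^T=U^T\times_{X^{hT}}U'^T$.
Hence $R(V)$ is empty or contractible, and $R$ is a sieve.
It is a covering sieve by Proposition~\ref{prop:charts}.
\end{proof}

To construct $\eps_*$, it remains to identify $\omega_{X^{hT}}=\eps^!\omega_X$ with $\eps^*\omega_X$ in $\Db(X^{hT})$.

\section{Push-forward from the fixed stack}\label{sec:push}

In this section we construct an isomorphism $\eps^*\simeq\eps^!$ modulo negligible objects (Theorem~\ref{thm:eta}) and establish its functoriality.

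\subsection{Pairs}

Call a stack \emph{admissible} if it is $2$-truncated and its second homotopy groups at geometric points are affine.
A fibre product of affine schemes over an admissible stack is algebraic with affine stabilizers.

\begin{defn}\label{defn:pair}
A \emph{pair} $(X,Z)$ consists of admissible stacks $X$ and $Z$, an action of $T$ on $X$, and a morphism $f:Z\to X$ which is equivariant for the trivial action on $Z$, such that:
\begin{enumerate}
\item[(a)] the morphism $Z\to X^{hT}$ is formally \'etale;
\item[(b)] $Z$ is covered by the fixed loci of \emph{charts}. A chart is an affine $T$-scheme $U$ with a smooth equivariant morphism $U\to X$ and a smooth lift $U^T\to Z$ of $U^T\to X^{hT}$.
\end{enumerate}
A morphism $g:(X',Z')\to(X,Z)$ is an equivariant morphism $g:X'\to X$ with a morphism $g^\circ:Z'\to Z$ over $X^{hT}$.
It is \emph{tight} if $g^\circ$ is invertible.
\end{defn}

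By Proposition~\ref{prop:pairs}, $(X,X^{hT})$ is a pair when $X$ is algebraic with affine stabilizers, $(Z,Z)$ is a pair for the trivial action, and pairs are closed under fibre products.
We call $(Z,Z)$ a \emph{trivial pair}.
Every pair has a tight \emph{structure morphism} $f:(Z,Z)\to(X,Z)$.
Tight morphisms are closed under composition, base change and passage to the diagonal.

Let $g:(X',Z')\to(X,Z)$ be a morphism, with structure morphisms $f'$ and $f$. Put
\[
K_g=f'^*g^!\un\in\Db(Z'),\qquad \Biv(g)=\operatorname{Hom}^{*,*}_{\Db(Z')}(\un,K_g).
\]
An ordinary equivariant bivariant class for $g$ gives an element of $\Biv(g)$.
The maps $\mu$ and $\Ex$ give products $\Biv(g_2)\otimes\Biv(g_1)\to\Biv(g_1g_2)$, and pull-backs $h^*:\Biv(g)\to\Biv(g')$ along any morphism $h$ to $(X,Z)$.
Products are associative, and pull-backs are functorial and multiplicative.
For $\alpha\in\Biv(g)$ and $\beta\in\Biv(h)$, one of which has even degree, we also have
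\begin{equation}\label{eq:comm}
g^*\beta\cdot\alpha=h^*\alpha\cdot\beta .
\end{equation}
These identities follow by restricting the usual commutative diagrams of sheaves to the fixed stacks.

Put $\CHh_n(X,Z)=H_0\Gh(Z;f^*\omega_X\vb{-n})$.
Then $\CHh_*(Z,Z)=\CH_*(Z)\hot S_\loc$, and $\CHh_*(X,X^{hT})=\CHh^T_*(X)_\loc$ in the situation of Proposition~\ref{prop:sieve}.
A class $\alpha:\un\vb d\to K_g$ acts through $\mu_g$ as a map
\[
\alpha^!:\CHh_*(X,Z)\to\CHh_{*+d}(X',Z'),
\]
and $(\alpha\cdot\beta)^!=\alpha^!\beta^!$.
For $g$ quasi-smooth, the Gysin map on completed groups is $g^!=[g]^!$.
It commutes with $\kappa$.

\subsection{Orientation of tight morphisms}

\begin{lem}\label{lem:tight}
Let $g:(X',Z)\to(X,Z)$ be tight.
\begin{enumerate}
\item[(i)] $K_g$ is smooth-locally isomorphic to a twist of $\un$.
For every $F\in\D_T(X)$, the map $\mu_g:K_g\otimes f^*F\to f'^*g^!F$ is invertible in $\Db(Z)$.
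\item[(ii)] If $g$ is a closed immersion, then $c_g:K_g\to\un$ is invertible.
\item[(iii)] For every morphism of pairs $h$ to $(X,Z)$, the map $\Ex:h^{\circ*}K_g\to K_{g'}$ is invertible.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Suppose first that $g=f$.
Let $U$ be a chart and $i:U^T\to U$ the inclusion.
The morphisms $U\to X$ and $U^T\to Z$ are smooth.
So, up to a twist, $K_f$ and $\mu_f$ restrict on $U^T$ to $i^!\un$ and $\mu_i$.
Both claims follow from Theorem~\ref{thm:KR} and the identity $c_i\circ\mu_i=c_i\otimes\id$.

In general $f=gf'$, and there is a commutative square
\[
\begin{CD}
K_{f'}\otimes K_g\otimes f^*F @>{\id\otimes\mu_g}>> K_{f'}\otimes f'^*g^!F\\
@V{\mu_{f'}}VV @VV{\mu_{f'}}V\\
K_f\otimes f^*F @>{\mu_f}>> f^!F .
\end{CD}
\]
By the first case, the vertical and lower arrows are invertible, and $K_f$ and $K_{f'}$ are locally twists of $\un$.
Both claims follow.

(ii) For every chart $U$ of $(X,Z)$, the closed subscheme $U\times_XX'$ contains $U^T$.
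Apply Theorem~\ref{thm:KR}.

(iii) Call $g$ \emph{stable} if (iii) holds for all $h$. We make three observations.
\begin{enumerate}
\item[(1)] A tight closed immersion is stable. This follows from (ii), since $c_{g'}\circ\Ex=h^{\circ*}c_g$.
\item[(2)] If $g_2$ and $g_1g_2$ are stable, then so is $g_1$. Indeed, (i) gives $K_{g_1g_2}\simeq K_{g_2}\otimes K_{g_1}$ compatibly with $\Ex$, and $K_{g_2}$ is locally a twist of $\un$.
\item[(3)] If the base change of $g$ to every chart is stable, then so is $g$. Indeed, $\Ex$ is invertible for smooth base change.
\end{enumerate}
By (2) it suffices to treat structure morphisms $f$.
We use induction on $n\ge-1$ such that $f:Z\to X$ is $n$-truncated.
For a chart $U$, factor the closed immersion $U^T\to U$ as
\[
U^T\xrightarrow{\ \nu\ }Z\times_XU\xrightarrow{f_U}U .
\]
By (1)--(3) it is enough that $\nu$ be stable.
If $n=-1$, then $f_U$ is separated, so $\nu$ is a closed immersion.
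If $n\ge0$, then $\nu$ is a base change of the diagonal of $f_U$ followed by a monomorphism, so it is $(n-1)$-truncated.
As $\nu$ is the structure morphism of $(Z\times_XU,U^T)$, the induction hypothesis applies.
\end{proof}

\begin{thm}\label{thm:eta}
For tight $g$ there are canonical isomorphisms $\eta_g:\un\to K_g$ such that
\[
h^*\eta_g=\eta_{g'},\qquad \eta_{g_1g_2}=\eta_{g_2}\cdot\eta_{g_1}.
\]
If $g$ is a closed immersion, then $\eta_g=c_g^{-1}$.
\end{thm}

\begin{proof}
Let $\ell(g)$ be the least $n\ge-2$ such that $g$ is $n$-truncated.
If $g$ is invertible, put $\eta_g=1$.
Otherwise its diagonal $\Delta$ is tight with $\ell(\Delta)<\ell(g)$, so we may assume that $\eta_\Delta$ is defined.
Let $p:X'\times_XX'\to X'$ be the first projection.
By Lemma~\ref{lem:tight}, the composite
\[
K_g\xrightarrow{\Ex}K_p\xrightarrow{\eta_\Delta\otimes\id}K_\Delta\otimes K_p\xrightarrow{\mu}K_\id=\un
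\]
is invertible. Let $\eta_g$ be its inverse.
Thus $\eta_g$ is the unique solution of
\begin{equation}\label{eq:eta}
\eta_\Delta\cdot g^*\eta_g=1 .
\end{equation}
For a closed immersion this says that $c_g\circ\eta_g=1$.

Pull \eqref{eq:eta} back along the base change of $h$ to $X'$.
By induction on $\ell(g)$, we find that $h^*\eta_g$ solves the equation that defines $\eta_{g'}$.
This proves the first identity.
If $s$ is a section of $g$, then pulling \eqref{eq:eta} back along $s$ gives
\begin{equation}\label{eq:sec}
\eta_s\cdot\eta_g=1 .
\end{equation}

For the second identity put $g=g_1g_2$, and use induction on $\ell(g_2)+\ell(g_1)+\ell(g)$.
If $g$ is invertible, the identity is \eqref{eq:sec}.
Suppose that it is not.
By Lemma~\ref{lem:tight}(iii), pull-back along $g$ is injective on $\Biv(g)$, and it does not increase $\ell$.
We may therefore assume that $g$ has a section $s$.
Then $g_2s$ is a section of $g_1$, and we have $\ell(s)<\ell(g)$ and $\ell(g_2s)\le\ell(g_1)$.
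The induction hypothesis gives $\eta_s\cdot\eta_{g_2}=\eta_{g_2s}$.
By \eqref{eq:sec},
\[
\eta_s\cdot\eta_{g_2}\cdot\eta_{g_1}=\eta_{g_2s}\cdot\eta_{g_1}=1=\eta_s\cdot\eta_g ,
\]
and $\eta_s$ cancels by Lemma~\ref{lem:tight}(i).
\end{proof}

\begin{constr}\label{constr:push}
Let $(X,Z)$ be a pair.
By Lemma~\ref{lem:tight}(i), $\eta_f$ induces a natural isomorphism $\eta_f:f^*F\to f^!F$ in $\Db(Z)$.
We define
\[
f_*=(\eta_f^!)^{-1}:\CH_*(Z)\hot S_\loc\xrightarrow{\ \sim\ }\CHh_*(X,Z).
\]
\end{constr}

\subsection{Restriction of bivariant classes}

Let $g:(X',Z')\to(X,Z)$ be a morphism, and regard $g^\circ$ as a morphism of trivial pairs.
Right multiplication by $\eta_f$ is a bijection $\Biv(g^\circ)\to\Biv(fg^\circ)$, because it is composition with the isomorphism $g^{\circ!}(\eta_f)$.
For $\alpha\in\Biv(g)$ we can therefore define $\res(\alpha)\in\Biv(g^\circ)$ by
\[
\res(\alpha)\cdot\eta_f=\eta_{f'}\cdot\alpha .
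\]

\begin{prop}\label{prop:res}
The map $\res$ preserves products, satisfies $\res(h^*\alpha)=h^{\circ*}\res(\alpha)$, and is the identity for morphisms of trivial pairs.
Moreover,
\begin{equation}\label{eq:res}
\alpha^!\circ f_*=f'_*\circ\res(\alpha)^! .
\end{equation}
\end{prop}

\begin{proof}
Everything but the assertion on pull-backs is immediate from the definition.
Let $\nu$ be the structure morphism of $(Z\times_XX',Z')$.
By Theorem~\ref{thm:eta} and \eqref{eq:comm},
\[
\eta_{f'}\cdot\alpha=\eta_\nu\cdot g^*\eta_f\cdot\alpha=\eta_\nu\cdot f^*\alpha\cdot\eta_f .
\]
Hence $\res(\alpha)=\eta_\nu\cdot f^*\alpha$, and both factors commute with pull-back.
\end{proof}

\subsection{Direct images}

Let $h:(Y,W)\to(X,Z)$ be representable and of finite type, with $W=Z\times_{X^{hT}}Y^{hT}$.
Let $f':Y'\to Y$ and $h':Y'\to Z$ be the projections of $Y'=Y\times_XZ$.
Write the structure morphism of $(Y,W)$ as $f_Y=f'\nu$.

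Over each space $V\to Z$, the morphism $\nu:W\to Y'$ is the inclusion of the fixed locus of the space $Y\times_XV$.
So $\nu$ is a closed immersion, and by Theorem~\ref{thm:KR} the maps
\begin{equation}\label{eq:rel}
h^\circ_*\nu^!H\to h'_*H\to h^\circ_*\nu^*H
\end{equation}
are invertible in $\Db(Z)$ for all $H\in\D_T(Y')$.
Together with the base change maps $f^*h_*\to h'_*f'^*$ and $h'_*f'^!\simeq f^!h_*$, they give the horizontal arrows below.

\begin{lem}\label{lem:direct}
For $G\in\D_T(Y)$, the following square commutes in $\Db(Z)$, and all its arrows are invertible:
\[
\begin{CD}
f^*h_*G @>>> h^\circ_*f_Y^*G\\
@V{\eta_f}VV @VV{\eta_{f_Y}}V\\
f^!h_*G @<<< h^\circ_*f_Y^!G .
\end{CD}
\]
\end{lem}

\begin{proof}
Compose both paths with the isomorphism $f^!h_*G\simeq h'_*f'^!G\to h^\circ_*\nu^*f'^!G$ of \eqref{eq:rel}.
By the projection formula, $\mu_f$ on $h_*G$ is the composite
\[
f^!\un\otimes f^*h_*G\to h'_*(h'^*f^!\un\otimes f'^*G)\xrightarrow{\mu_{f'}\circ\Ex}h'_*f'^!G\simeq f^!h_*G .
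\]
So the short path becomes the upper arrow followed by the action of $h^*\eta_f$.
Since $\eta_{f_Y}=\eta_\nu\cdot h^*\eta_f$, the long path becomes the same map followed by $c_\nu\circ\eta_\nu=\id$.
The square thus commutes.
Its lower and vertical arrows are invertible, hence so is the upper one.
\end{proof}

\section{Euler classes}\label{sec:eul}

In this section $Z$ is admissible, and $E$ denotes a perfect complex on $Z\times BT$ with no fixed part.

\begin{constr}
If $E$ has amplitude $[-2,0]$, then $\pi_E:(\Tot E,Z)\to(Z,Z)$ is a smooth tight morphism of pairs (Proposition~\ref{prop:pairs}).
With $0$ the zero section, put
\[
u(E)=\res[\pi_E]=\eta_0\cdot[\pi_E]\in\Biv(\id_Z).
\]
This class is invertible by Lemma~\ref{lem:tight}(i), and it commutes with pull-back in $Z$.
If $E$ has amplitude $[-1,1]$, its \emph{Euler class} is $e_T(E)=u(E[1])$.
\end{constr}

\begin{prop}\label{prop:mult}
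For an exact triangle $E'\to E\to E''$ of such complexes of amplitude $[-2,0]$, we have $u(E)=u(E')u(E'')$.
If $E$ is a vector bundle, then $u(E)=c_{\mathrm{top}}(E)^{-1}$.
\end{prop}

\begin{proof}
The morphism $p:\Tot E\to\Tot E''$ is smooth, and $[\pi_E]=[p]\cdot[\pi_{E''}]$.
The base change of $p$ along the zero section is $\pi_{E'}$.
So $\res[p]=u(E')$ by Proposition~\ref{prop:res}, and the first claim follows.

For a vector bundle, the self-intersection formula says that $c_0\circ[0]=c_{\mathrm{top}}(E)$, where $c_0:0^!\to0^*$ is the canonical map.
Hence $[0]=c_{\mathrm{top}}(E)\cdot\eta_0$, and $1=[0]\cdot[\pi_E]=c_{\mathrm{top}}(E)\,u(E)$.
\end{proof}

For the weight decomposition $E=\bigoplus E_\chi\otimes\chi$, let $c(E)$ be the series \eqref{eq:series}.
If $Z$ is quasi-compact, it acts on $\CH_*(Z)\hot S_\loc$ by Proposition~\ref{prop:product}.

\begin{prop}
If $Z$ is quasi-compact and $E$ has amplitude $[-1,1]$, then $e_T(E)$ acts on $\CH_*(Z)\hot S_\loc$ as $c(E)$.
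\end{prop}

\begin{proof}
The series $c$ is multiplicative in exact triangles.
So it suffices to show that $u(P\otimes\chi)$ acts as $c(P\otimes\chi)^{-1}$, for $P$ perfect on $Z$ of amplitude $[-2,0]$.
We check this in one factor $\CH_i$ of Proposition~\ref{prop:product} at a time.

Let $Z'\subset\Tot(P^{\oplus m})$ be the open locus where the universal map $\mathcal O^m\to P$ is surjective on $H^0$.
The fibrewise codimension of its complement tends uniformly to infinity with $m$.
By homotopy invariance for vector bundle stacks \cite[Prop.~A.10]{Kha} and localization, pull-back to $Z'$ is injective on the factor $\CH_i$ for $m\gg0$.
We may thus replace $Z$ by $Z'$.
There the fibre of $\mathcal O^m\to P$ has amplitude $[-1,0]$.
Repeating the step once, we reach a vector bundle, and Proposition~\ref{prop:mult} applies.
\end{proof}

\section{Gysin pull-backs}\label{sec:gys}

We now return to derived stacks and compute $\res$ on fundamental classes.

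\subsection{Boundary maps}

Let $a:(X,Z)\to(Y,W)$ be a morphism of pairs.
Let $i:X_0\to X$ be an invariant closed substack with open complement $j:X_1\to X$.
These are pairs, with structure morphisms $f_m:Z\times_XX_m\to X_m$.
The localization triangle gives a boundary map $\partial$ from bivariant classes for $aj$ to bivariant classes for $ai$.
Likewise it gives $\partial:\Biv(a^\circ j^\circ)\to\Biv(a^\circ i^\circ)$, since the adjunctions $(i^{\circ*},i^\circ_*)$ and $(j^{\circ*},j^\circ_*)$ pass to $\Db$.

\begin{lem}\label{lem:boundary}
For every ordinary bivariant class $\beta$ for $aj$, we have $\res(\partial\beta)=\partial\res(\beta)$.
\end{lem}

\begin{proof}
Put $F=a^!\un$, and view $\beta$ as a map $\un\to j_*j^*F$.
Then $\partial\beta$ is its composite with $j_*j^*F\to i_*i^!F[1]$.
Apply the natural isomorphism $\eta_f:f^*\to f^!$.
Lemma~\ref{lem:direct}, for $j$ and for $i$, identifies $\eta_f\circ f^*\beta$ with $\eta_{f_1}\cdot\beta$, and $\eta_f\circ f^*\partial\beta$ with $\eta_{f_0}\cdot\partial\beta$.
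The functor $f^!$ carries the localization triangle of $F$ to that of $f^!F$.
Hence $\eta_{f_0}\cdot\partial\beta=\partial(\eta_{f_1}\cdot\beta)$.
Finally, $\partial$ is natural in the coefficients, so it commutes with right multiplication by $\eta_{f_Y}$.
\end{proof}

\subsection{Specialization}

A \emph{derived pair} $(X,Z)$ consists of derived algebraic stacks with affine stabilizers, an action of $T$ on $X$, and an \'etale morphism $Z\to X^{hT}$.
Its truncation is a pair by Proposition~\ref{prop:pairs}.
For a morphism $g:(X,Z)\to(Y,W)$ of derived pairs, we have $\TT_{g^\circ}=(f^*\TT_g)^\fix$ by \cite[Cor.~A.30]{virloc}.

Let $D_g\to Y\times\A^1$ be the deformation to the normal bundle, that is, the derived Weil restriction of $X\to Y$ along $Y\times\{0\}\to Y\times\A^1$.
By \cite[Thm.~A]{HKR} it is an Artin stack.
Its fibre over $0$ is $N_g=\Tot(\TT_g[1])$, with open complement $Y\times\Gm$.
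By Proposition~\ref{prop:D}, the truncation of $(D_g,D_{g^\circ})$ is a pair.

The \emph{specialization class} for $N_g\to Y$ is $\sigma_g=\partial\gamma$.
Here $\gamma$ is the class for $Y\times\Gm\to Y$ pulled back from the class for $\Gm\to\operatorname{Spec}k$ defined by the coordinate.
If $g$ is quasi-smooth, then $\pi:N_g\to X$ is smooth, and $[g]$ is defined in \cite[\S3]{Kha} by
\begin{equation}\label{eq:fund}
[\pi]\cdot[g]=\sigma_g .
\end{equation}

\begin{prop}\label{prop:sp}
We have $\res(\sigma_g)=\sigma_{g^\circ}$.
\end{prop}

\begin{proof}
The class $\gamma$ is pulled back from a morphism of trivial pairs.
So $\res(\gamma)$ is the corresponding class for $W\times\Gm\to W$, by Proposition~\ref{prop:res}.
Apply Lemma~\ref{lem:boundary} to $(D_g,D_{g^\circ})\to(Y,W)$.
\end{proof}

\begin{thm}\label{thm:fund}
If $g$ is quasi-smooth, then so is $g^\circ$, and with $N=(f^*\TT_g)^\mov$ we have
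\[
\res[g]=e_T(N)^{-1}\cdot[g^\circ].
\]
\end{thm}

\begin{proof}
The first claim holds because $\TT_{g^\circ}$ is a summand of $f^*\TT_g$.
By Proposition~\ref{prop:res}, $\res[\pi]$ can be computed after base change along $f$.
There $\pi$ factors as
\[
\Tot(\TT_{g^\circ}[1]\oplus N[1])\to N_{g^\circ}\xrightarrow{\pi^\circ}Z .
\]
The first arrow is a base change of $\pi_{N[1]}$, and the second is a morphism of trivial pairs.
So $\res[\pi]=\pi^{\circ*}e_T(N)\cdot[\pi^\circ]=[\pi^\circ]\cdot e_T(N)$.
Applying $\res$ to \eqref{eq:fund}, we get
\[
[\pi^\circ]\cdot e_T(N)\cdot\res[g]=\sigma_{g^\circ}=[\pi^\circ]\cdot[g^\circ].
\]
Up to the purity isomorphism, multiplication by $[\pi^\circ]$ is pull-back along $\pi^\circ$.
It is injective because $\pi^\circ$ has a section.
\end{proof}

\subsection{Self-intersection formula}

Let $X$ be quasi-smooth and algebraic with affine stabilizers, and put $Z=X^{hT}$.
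Regard $\eps$ as a morphism of derived pairs $(Z,Z)\to(X,Z)$.
Its normal bundle is $\pi:N_\eps=\Tot(N^\vir)\to Z$.
This morphism is quasi-smooth, and the zero section makes $(N_\eps,Z)$ a derived pair.
By Theorem~\ref{thm:fund} and \eqref{eq:res},
\begin{equation}\label{eq:thom}
\pi^!(a)=0_*\big(a\cap e_T(N^\vir)^{-1}\big).
\end{equation}
In particular, $\pi^!:\CHh_*(Z,Z)\to\CHh_*(N_\eps,Z)$ is invertible.

\begin{constr}
The \emph{Gysin pull-back} along $\eps$ is
\[
\eps^!_T=(\pi^!)^{-1}\circ\sigma_\eps^!:\CHh^T_*(X)_\loc\to\CH_*(Z)\hot S_\loc .
\]
\end{constr}

This is the recipe of \cite[Constr.~2.9]{virloc}.
Moreover, \eqref{eq:thom} shows that $e_T(N^\vir)$ acts as $(\pi^!)^{-1}0_*$, which is how the Euler class is defined in \cite[Constr.~1.8]{virloc}.

\begin{prop}\label{prop:self}
We have $\eps^!_T\eps_*(a)=a\cap e_T(N^\vir)$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:sp}, $\res(\sigma_\eps)=\sigma_\id=1$.
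So $\sigma_\eps^!\circ\eps_*=0_*$ by \eqref{eq:res}, and we conclude by \eqref{eq:thom}.
\end{proof}

\section{Virtual localization formula}\label{sec:main}

\subsection{Proof of Theorem~\ref{thm:B}}

Let $\eps_*$ be the isomorphism of Construction~\ref{constr:push} for the truncation of $(X,X^{hT})$.
Part (i) is Theorem~\ref{thm:fund} combined with \eqref{eq:res}.

For (ii), put $Z=X^{hT}$ and $W=Y^{hT}$.
The morphism $g^\circ$ is proper and representable, since $Z$ is closed in $X\times_YW$.
The map $g_*$ on completed groups is the limit of the push-forwards along $X\times_YU\to U$, for $U\to Y$ as in Definition~\ref{defn:hat}.
We have $(X\times_YU)^T=Z\times_WU^T$.
So, under Proposition~\ref{prop:sieve}, $g_*$ is obtained by applying $\Gh(W;-)$ to
\[
g^\circ_*\eps_X^*\omega_X\xleftarrow{\ \sim\ }\eps_Y^*g_*\omega_X\to\eps_Y^*\omega_Y ,
\]
where the second arrow is induced by the counit $g_*g^!\to\id$.
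By Lemma~\ref{lem:direct} and naturality, the isomorphisms $\eta$ identify this composite with the counit $g^\circ_*\omega_Z\to\omega_W$.
The latter induces $g^\circ_*$. \qed

\subsection{Proof of Theorem~\ref{thm:A}}

Part (i) is Construction~\ref{constr:push} together with Proposition~\ref{prop:sieve}.
The formula for $(\eps_*)^{-1}$ follows from Proposition~\ref{prop:self}.
The formula for $[X]^\vir$ is Theorem~\ref{thm:B}(i) for $X\to\operatorname{Spec}k$ and $a=1$. \qed

\section{Comparison with the uncompleted groups}\label{sec:comp}

In this section we prove the three parts of Theorem~\ref{thm:C}.

\subsection{Finite stabilizers}

Let $|X^T|$ be the set of points $x$ at which $\Aut_{[X/T]}(x)\to T$ is surjective.
We use three facts from \cite{virloc}.
The set $|X^T|$ is closed (Prop.~A.12).
After reparametrization it is the image of $\eps$ (Cor.~A.42).
The morphism $\eps$ is separated and satisfies the valuative criterion of properness (Prop.~A.22).

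Put $Z=X^{hT}$.
A geometric point of $Z$ over $x$ is a group-theoretic section of $\Aut_{[X/T]}(x)\to T$.
The kernel is finite, so the image of such a section is the reduced identity component.
Hence there is at most one section, and $\eps$ is universally injective.
The images of the quasi-compact opens of $Z$ are constructible and cover $|X^T|$, so finitely many of them do.
By injectivity, $Z$ is quasi-compact.
Thus $\eps$ is proper, representable and universally injective, so it is finite and radicial.

A finite radicial surjection induces an isomorphism on rational Chow groups \cite{EK}.
Push-forward from a closed substack containing $|X^T|$ is invertible after localization \cite[Thm.~B]{conc}.
Therefore the proper push-forward $\CH^T_*(Z)_\loc\to\CH^T_*(X)_\loc$ is bijective.

For the trivial action on $Z$, the morphism $Z\to Z^{hT}$ is an \'etale monomorphism.
It is surjective, because $T$ has no nontrivial homomorphism to a finite group scheme.
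So $\CHh^T_*(Z)_\loc=\CH_*(Z)\hot S_\loc$.
Moreover $\CH_i(Z)=0$ for $i<0$, as $Z$ is stratified by stacks with finite flat covers by schemes.
By Proposition~\ref{prop:product}, $\kappa$ is bijective for $Z$.

Finally, Theorem~\ref{thm:B}(ii) for $g=\eps$ identifies the proper push-forward on completed groups with the isomorphism $\eps_*$ of Theorem~\ref{thm:A}.
Since $\kappa$ commutes with proper push-forward, it is bijective for $X$. \qed

\subsection{Quotient stacks}

We may assume that $G=\GL_r$, with diagonal torus $H$.
By the splitting principle, $\CH^T_*(X)$ embeds in $M=\CH_*^{H\times T}(Y)$, which is a module over $R=S[x_1,\dots,x_r]$.
The torus $H\times T$ has finitely many stabilizers on $Y$.
Choose a finite set $\Phi$ of characters such that each stabilizer is the common kernel of a subset of $\Phi$.
This property is preserved by reparametrization.

For $\lambda:T\to H$, let $T_\lambda\subset H\times T$ be its graph.
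Let $s_\lambda\in R$ be the product of the elements of $\Phi$ that are nontrivial on $T_\lambda$.
We claim that, after reparametrization, the $s_\lambda$ generate the unit ideal of $R_\loc$.

Let $\mathfrak p$ be a prime of $R_\loc$.
The span of $\Phi\cap\mathfrak p$ contains no nontrivial character of $T$.
So it is killed by some $\Q$-linear retraction from the characters of $H\times T$ onto those of $T$.
Since $\Phi$ is finite, finitely many retractions serve for all $\mathfrak p$.
After a sufficiently divisible reparametrization, each of them is restriction to some $T_\lambda$.
Then $s_\lambda\notin\mathfrak p$, which proves the claim.

Now suppose that $\kappa(a)=0$, and fix $\lambda$.
It suffices to show that a power of $s_\lambda$ kills $a$ in $M_\loc$.
Put $\xi_j=x_j-\lambda_j$ and $I_m=(\xi_1^m,\dots,\xi_r^m)$.
Let $H\times T$ act on the $j$th factor of $(\A^m\smallsetminus0)^r$ through $\xi_j$.
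Then
\[
U_m=\big(Y\times(\A^m\smallsetminus0)^r\big)/H
\]
is a space, smooth and equivariant over $X$, and $\CH^T_*(U_m)=M/I_mM$.
Hence $a\in I_mM_\loc$ for all $m$.

Put $M'=\CH_*^{H\times T}(Y^{T_\lambda})$.
At every point outside $Y^{T_\lambda}$, some factor of $s_\lambda$ is trivial on the stabilizer.
By \cite[Thm.~A]{conc}, this implies that $M'\to M$ becomes bijective after inverting $s_\lambda$.
So some $s_\lambda^na$ is the image of an element $b\in M'_\loc$.
As $s_\lambda$ is a unit in $R_\loc/I_m$, we have $M'_\loc/I_m\simeq M_\loc/I_m$, and so $b\in I_mM'_\loc$ for all $m$.

The decomposition $H\times T=H\times T_\lambda$ gives $M'_\loc=\CH^H_*(Y^{T_\lambda})\otimes S_\loc$.
The $\xi_j$ act on the first factor and lower the dimension, which is bounded above.
Hence $\bigcap_mI_mM'_\loc=0$, and $b=0$. \qed

\subsection{A class not detected by fixed points}

Let $k=\mathbf C$ and $T=\Gm$.
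Take a projective elliptic K3 surface with an irreducible nodal fibre, and let $V$ be the complement of the node.
Let $C'\simeq\Gm$ be what remains of that fibre.
By Mumford's theorem \cite{Mum}, the rational zero-cycles of a K3 surface are not supported on a curve.
So there is a smooth fibre $C$ with a point $P$ such that $[P]\neq0$ in $\CH_0(V)$.
The curves $C$ and $C'$ are disjoint, and they have the same class $F\ne0$ in $\CH_1(V)$.

Let $\mathcal X_1$ and $\mathcal X_2$ be two copies of $V\times B\Gm\times BT$.
Let $L$ and $L_T$ be the tautological line bundles of the last two factors, with first Chern classes $x$ and $t$.
Fix $n\ge1$.
Glue the copies over $C'$ by the identity, and over $C$ by the automorphism
\[
L\mapsto L\otimes L_T^{\otimes n}\otimes\mathcal O_C(P).
\]
The pushout $\mathcal X$ along these closed immersions exists by \cite[Thm.~1.8]{AHHR}.
It maps to $BT$, so $\mathcal X=[X/T]$.
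Here $X=X_1\cup X_2$ is a Zariski-locally trivial $\Gm$-gerbe over the normal crossing surface $V\sqcup_{C\sqcup C'}V$, and in particular it is quasi-smooth.
As $n$ varies, we obtain all reparametrizations of the action with $n=1$.

Let $\alpha\in\CH^T_*(X)_\loc$ be the class of $C\times B\Gm\subset X_1$.

\emph{The class $\alpha$ is nonzero.}
Otherwise, by Mayer--Vietoris, some class on $\mathcal X_1\cap\mathcal X_2$ maps to $F$ on $\mathcal X_1$ and to $0$ on $\mathcal X_2$.
Since $\CH_0(C')=0$, we can write it in the coordinates of $\mathcal X_1$ as
\[
\phi(x)[C]+\psi(x)[C']+b(x),\qquad \phi,\psi\in\Q[t^{\pm1}][x],\quad b\in\CH_0(C)[t^{\pm1}][x].
\]
Let $\bar b$ be the image of $b$ on $V$.
Over $C$, the gluing substitutes $x+nt+c_1(\mathcal O_C(P))$ for $x$.
The two conditions therefore read
\begin{gather*}
(\phi(x)+\psi(x))F+\bar b(x)=F,\\
(\phi(x+nt)+\psi(x))F+\phi'(x+nt)[P]+\bar b(x+nt)=0 .
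\end{gather*}
The zero-cycle terms give $\bar b=0$ and then $\phi'=0$.
The remaining terms give $\phi(x)-\phi(x+nt)=1$, a contradiction.

\emph{The class $\kappa(\alpha)$ is zero.}
Each $X_i^{hT}$ is a disjoint union of copies of $V\times B\Gm$, indexed by the $T$-weight $\lambda\in\Z$ of $L$.
For a function $m:\Z\to\Q$, let $z_i(m)\in\CH_0(X^{hT})$ be the push-forward of the class $(m(\lambda)F)_\lambda$ on $X_i^{hT}$.

The stack $C\times B\Gm$ is smooth, and its tangent complex has no moving part on any fixed component.
So $\kappa(\alpha)=\eps_*z_1(1)$ by Theorems~\ref{thm:A} and~\ref{thm:B}(ii).
The gluing preserves $\lambda$ over $C'$ and shifts it by $n$ over $C$.
Representing $F$ first by $C'$ and then by $C$, we find that $z_1(m)=z_2(m)$, and that this class is unchanged when $m$ is translated by $n$.
For $m(\lambda)=\lambda/n$ this gives $z_1(1)=0$. \qed

\appendix

\section{Equivariant charts}\label{sec:charts}

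We use the following cases of the local structure theorems of \cite{AHHR}.
Let $\mathcal X$ be a derived algebraic stack with affine stabilizers, and let $\mathcal W_0=[U_0/T]$ with $U_0$ classical and affine.
\begin{enumerate}
\item[(L1)] A smooth morphism from $\mathcal W_0$ to a residual gerbe of $\mathcal X_\cl$ extends to a smooth morphism $\mathcal W\to\mathcal X_\cl$, with $\mathcal W$ affine over some $B\GL_r$ (Thm.~1.4).
\item[(L2)] If a morphism from this $\mathcal W$ to a stack with affine diagonal is representable on $\mathcal W_0$, then it is affine on an \'etale neighbourhood of $\mathcal W_0$ (Thm.~1.5).
\item[(L3)] A smooth morphism $\mathcal W_0\to\mathcal X_\cl$ is the truncation of a smooth morphism to $\mathcal X$ (Thm.~1.13).
\end{enumerate}
The next statement is a variant of the covers used by Halpern-Leistner for stacks of graded points \cite{HL2}.

\begin{prop}\label{prop:charts}
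Let $X$ be a derived algebraic stack with affine stabilizers and $T$-action.
As $U\to X$ runs over the smooth equivariant morphisms with $U$ affine, the $U^{hT}$ form a smooth atlas of $X^{hT}$.
\end{prop}

\begin{proof}
The base change of $U^{hT}\to X^{hT}$ to an affine scheme $B$ is the fixed locus of $U\times_XB$, which is smooth over $B$.
Since $X^{hT}$ is locally almost of finite presentation, it suffices to lift its points over finite extensions $k'/k$.
By (L3) we may assume that $X$ is classical.

Such a point is a morphism $x:BT_{k'}\to\mathcal X=[X/T]$ over $BT$.
It factors through a residual gerbe $\mathcal G$.
Choose a vector bundle of rank $r$ on $\mathcal G$ on which the stabilizer acts faithfully.
Its frame bundle $U_0$ is a form of a homogeneous space for $\GL_r$, hence a normal quasi-projective variety.
Its pull-back by $x$ is given by a homomorphism $T\to\GL_r$.
Then $[U_0/T]=\mathcal G\times_{B\GL_r}BT$ is smooth over $\mathcal G$, and $x$ lifts to a fixed point $u\in U_0(k')$.
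By Sumihiro's theorem \cite{Sum}, we may replace $U_0$ by an invariant affine neighbourhood of $u$.

There are two $T$-torsors on $[U_0/T]$: the tautological one, and the one pulled back from $\mathcal X$.
They differ by line bundles of weight zero at $u$.
These line bundles have invariant sections that do not vanish at $u$.
So after shrinking $U_0$, the morphism $[U_0/T]\to\mathcal G$ lies over $BT$.
Now (L1), and (L2) applied to $\mathcal W\to\mathcal X\to BT$, extend it to a smooth morphism $[U/T]\to\mathcal X$ over $BT$ with $U$ affine.
\end{proof}

In particular $X^{hT}$ is algebraic, as in \cite[Thm.~A.20]{virloc}.
Its stabilizers are closed subgroups of those of $X$, hence affine.

\begin{prop}\label{prop:pairs}
\leavevmode
\begin{enumerate}
\item[(i)] Let $X$ be as in Proposition~\ref{prop:charts}, and let $Z\to X^{hT}$ be \'etale with $Z$ algebraic.
Then $Z$ is covered by the $U^{hT}$ for derived charts $U$, and the truncation of $(X,Z)$ is a pair.
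\item[(ii)] Let $Z$ be admissible, and let $E$ be perfect on $Z\times BT$, of amplitude $[-2,0]$ and with no fixed part.
Then $(\Tot E,Z)$ is a pair. In particular, so is $(Z,Z)$.
\item[(iii)] Pairs are closed under fibre products.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Take $U$ as in Proposition~\ref{prop:charts}, and let $V$ be affine and \'etale over $U^{hT}\times_{X^{hT}}Z$.
On truncations, $U^T$ is a closed subscheme of $\operatorname{Spec}\mathcal O(U)^T$.
So $V$ extends to an affine \'etale scheme over $\operatorname{Spec}\mathcal O(U)^T$ \cite[Tag~04D1]{SP}.
Its pull-back to $U$ is a chart with fixed locus $V$.

(ii) Equivariant deformations of a point are governed by the fixed part of the cotangent complex.
The cotangent complex of the zero section has no fixed part, which gives condition (a) of Definition~\ref{defn:pair}.
Over a smooth affine $V\to Z$, represent $E$ by a complex of vector bundles without fixed parts in degrees $[-2,0]$.
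The term of degree $0$ is a chart with fixed locus $V$.

(iii) Admissibility and condition (a) are clear.
Let $U_1$ and $U_2$ be charts of two pairs over $(X,Z)$.
Then $U_1\times_XU_2$ is algebraic with affine stabilizers, and $U_1^T\times_ZU_2^T$ is \'etale over its fixed stack.
By (i) they form a pair.
Its charts are charts of the fibre product, and they cover as $U_1$ and $U_2$ vary.
\end{proof}

\begin{prop}\label{prop:D}
For a morphism $g:(X,Z)\to(Y,W)$ of derived pairs, the truncation of $(D_g,D_{g^\circ})$ is a pair.
\end{prop}

\begin{proof}
The stack $D_g$ is the union of $Y\times\Gm$ and $N_g$.
So it is $2$-truncated on classical rings, and its second homotopy groups are vector groups.
Hence its truncation is admissible, and likewise for $D_{g^\circ}$.

Let $B$ be affine over $\A^1$, with derived zero fibre $B_0$.
A $B$-point of $D_g$ consists of a morphism $B\to Y$ and a lift $B_0\to X$.
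Making these data equivariant, for the trivial action on $B$, gives
\[
(D_{X/Y})^{hT}=D_{X^{hT}/Y^{hT}} .
\]
As $Z\to X^{hT}$ and $W\to Y^{hT}$ are \'etale, condition (a) follows.

Choose a derived chart $U'$ of $(Y,W)$, and a derived chart $U$ of the base change of $(X,Z)$ to $U'$.
Let $V'$ and $V$ be their fixed loci.
By the description of points, the morphisms $D_{U/U'}\to D_g$ and $D_{V/V'}\to D_{g^\circ}$ satisfy the infinitesimal lifting criterion, so they are smooth.
The latter are jointly surjective as the charts vary.
Indeed, if $B$ is a geometric point, then $B_0$ is empty or a nilpotent thickening of $B$, and points lift along smooth covers.
Finally, $D_{U/U'}$ is algebraic with vector groups as stabilizers, and its fixed stack is $D_{V/V'}$.
Proposition~\ref{prop:charts} for $D_{U/U'}$ now gives condition (b).
\end{proof}

\end{document}
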